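\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Cor}{Corollary}[Thm]
\newenvironment{Proof}[1][Proof]{\par\noindent{\it #1.}\ }%
{{\unskip\nobreak\hfill{\it~QED.}}\par\vskip 9pt}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\proj}{\operatorname{pr}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\real}{\mathbb R}
\newcommand{\complex}{\mathbb C}
\newcommand{\integer}{\mathbb Z}
\title{A clutching method in Lusternik-Schnirelmann category\thanks{%
{\it MSC:\/} Primary 55M30, Secondary 55R25, 55Q40.
{\it Keywords and phrases.\/} LS category, Ganea's conjecture, sphere bundles,
punctured manifolds.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
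\begin{document}
\maketitle

\begin{abstract}\noindent
A short proof is given of Iwase's theorem that there is a simply connected closed
manifold $M$ with $\cat M=\cat(M\times S^n)=3$ for all $n\geq 2$.
The manifold is an $S^2$-bundle over a sphere.
After the base is replaced by a homotopy equivalent complex, the upper bound comes
from pushing a map off a single cell.
The lower bound comes from three line bundles.
No Hopf invariants or Ganea fibrations are needed.
The same argument gives Iwase's closed manifolds whose category is unchanged by
removing a point.
It is also shown that $\cat(M\times S^1)=4$, a value which Iwase left undetermined.
\end{abstract}

\section{Introduction}

A \emph{complex} will mean a space built by attaching finitely many cells, in any
order of dimensions.
Such a space is a compact metrisable ANR of the homotopy type of a CW complex.
We write $\cat X\leq m$ when $X$ is the union of $m+1$ open sets whose inclusions
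in $X$ are null-homotopic.
We use freely that $\cat X\leq\cat Z$ if $X$ is a homotopy retract of $Z$, and that
attaching a cell to a connected complex, or multiplying it by a sphere, raises its
category by at most one.

Ganea \cite{Ganea} asked whether $\cat(X\times S^n)=\cat X+1$ always holds for
$n\geq1$.
Iwase answered this in the negative, first for complexes \cite{Iwase98} and then
for closed manifolds \cite{Iwase02}.
The main theorem of \cite{Iwase02} provides a simply connected closed smooth manifold
$M$ with
\[
\cat M=\cat(M\times S^n)=3\qquad\text{for all } n\geq2 .
\]
It is accompanied there by a closed manifold $N$ with $\cat N=\cat(N\times S^n)$ for
all $n\geq1$, and by closed manifolds $N_p$, for primes $p\geq5$, with
$\cat N_p=\cat(N_p-\{P\})$.
A manifold with the last property was also found by Lambrechts, Stanley and
Vandembroucq \cite{LSV}.
Our purpose is to give direct proofs of these three results of \cite[\S8]{Iwase02}.

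The original proof develops higher Hopf invariants by means of the projective spaces
of a loop space, proves their naturality for specially chosen structure maps, and
evaluates them with Toda brackets.
The simplest earlier proof known to us is Iwase's second one \cite{Iwase03}, on which
Dranishnikov's work \cite{Dranishnikov} also relies.
It keeps the general theory of \cite{Iwase02}, and computes the higher Hopf invariant
of the top cell by relative Whitehead products.
That calculation covers sphere bundles over spheres in general, whereas we treat only
a class which contains the examples.
We neither use nor reprove the general theory of higher Hopf invariants.

The manifolds below are Iwase's, and we take from Toda's book \cite{Toda} the same
information on homotopy groups of spheres as \cite{Iwase03} does.
The new step is the following.
An $S^2$-bundle over $S^{t+1}$ with clutching map $\beta:S^t\to S^3$ can be rebuilt
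over $D^4\cup_\beta D^{t+1}\simeq S^{t+1}$, with the \emph{identity} of $S^3$ as
clutching map.
Its total space then takes the form
\[
(K\times S^2)\cup e^4\cup e^6,\qquad K=S^3\cup_\beta e^{t+1}.
\]
If $\beta$ is a co-H-map, the complement of $e^6$ has category at most $2$.
The top cell of the manifold is mapped to $e^6$ by the cone on $\Sigma^2\beta$.
Multiplying by $S^n$ suspends this map $n$ more times, and once the suspension is
null the last cell can be avoided.

Section \ref{sect:products} collects three elementary lemmas on coverings.
Section \ref{sect:upper} proves the upper bound just described.
Section \ref{sect:lower} proves the lower bounds, independently of Sections
\ref{sect:products} and \ref{sect:upper} apart from Definition \ref{def:E} and the
paragraph following it.
Section \ref{sect:examples} chooses $\beta$ and deduces the results on manifolds.

\section{Products with spheres and LS category}\label{sect:products}

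We begin with a version of the categorical sequences of Fox \cite{Fox}.

\begin{Lem}[Fox]\label{lem:fox}
A connected complex $X$ has $\cat X\leq m$ if and only if there are closed sets
$\emptyset=F_{-1}\subset F_0\subset\dots\subset F_m=X$ such that each
$A_i=F_i-F_{i-1}$ is contractible in $X$.
\end{Lem}
\begin{Proof}
Given a covering by open sets $U_0,\dots,U_m$ contractible in $X$, take
$F_i=X-\bigcup_{j>i}U_j$.
Conversely, $A_i$ is closed in the open set $O=X-F_{i-1}$.
The inclusion of $O$, a constant map and a contraction of $A_i$ define a map
$O\times\{0,1\}\cup A_i\times[0,1]\to X$.
As $X$ is an ANR, this extends to a neighbourhood in $O\times[0,1]$, and so over
$U_i\times[0,1]$ for some open $U_i\supset A_i$.
\end{Proof}

The usual proof of the product inequality (see \cite{Fox}) leaves room for an
additional cell.

\begin{Lem}\label{lem:cell}
Let $Z$ be a connected complex with $\cat Z\leq m$, and let $m,n,r\geq1$.
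Then $X=(Z\times S^n)\cup_a e^{r+1}$ has $\cat X\leq m+1$ for every attaching map $a$.
\end{Lem}
\begin{Proof}
Take $F_i$ and $A_i$ for $Z$ as in Lemma \ref{lem:fox}, and put $A_{-1}=\emptyset$.
We may assume that $F_0$ contains a point $z_0$; if it is empty, add $z_0$ to each of
$F_0,\dots,F_m$.
Put
\[
F'_i=F_i\times\{*\}\cup F_{i-1}\times S^n\quad(0\leq i\leq m),\qquad F'_{m+1}=X.
\]
Then $F'_m$ contains $Z\vee S^n=Z\times\{*\}\cup\{z_0\}\times S^n$.
Since $\pi_r(Z\vee S^n)\to\pi_r(Z\times S^n)$ is onto, we may assume that $a$ has
image in $F'_m$, without changing the homotopy type of $X$.
Writing $e^n=S^n-\{*\}$, the successive differences of the $F'_i$ are
\[
(A_i\times\{*\})\cup(A_{i-1}\times e^n)\quad(0\leq i\leq m)
\qquad\text{and}\qquad e^{r+1}\cup(A_m\times e^n).
\]
Each is the union of two disjoint, relatively closed sets contractible in the
path-connected space $X$.
Hence each is contractible in $X$, and Lemma \ref{lem:fox} applies.
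\end{Proof}

Recall that a map of spheres $\beta$ is a \emph{co-H-map} if
$\nu\circ\beta\simeq(\beta\vee\beta)\circ\nu$, where $\nu$ denotes the pinch map.
Suspensions are co-H-maps, and so are composites of co-H-maps.
The next lemma is classical (see Berstein and Hilton \cite{BH}).

\begin{Lem}\label{lem:coH}
If $\beta:S^t\to S^3$ is a co-H-map, $t\geq3$, then $K=S^3\cup_\beta e^{t+1}$ has
$\cat K\leq1$.
\end{Lem}
\begin{Proof}
The homotopy above gives a map of mapping cones $\theta:K\to K\vee K$.
Both maps $\proj_i\circ\theta$ have degree one on $S^3$ and on $K/S^3$.
They are therefore homology isomorphisms, and so homotopy equivalences.
Let $V_1,V_2$ be open neighbourhoods of the two wedge summands which deform into them.
The equivalence $\proj_2\circ\theta$ is null-homotopic on $\theta^{-1}V_1$, so
$\theta^{-1}V_1$ is contractible in $K$.
The same holds for $\theta^{-1}V_2$.
\end{Proof}

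\section{Clutching maps and upper bounds}\label{sect:upper}

From now on $t\geq3$, and the group $S^3=Sp(1)$ acts on $S^2=Sp(1)/U(1)$ by left
translation.
For a based map $\beta:S^t\to S^3$, let $C\beta:D^{t+1}\to D^4$ be its radial
extension.

\begin{Def}\label{def:E}
Let $D_-$ and $D_+$ be two copies of $D^{t+1}$.
We put
\[
E(\beta)=(D_-\times S^2)\cup(D_+\times S^2),
\]
where $(b,y)$ in the first part is identified with $(b,\beta(b)y)$ in the second,
for $b\in S^t$.
\end{Def}

This is an $S^2$-bundle over $S^{t+1}$.
We always choose $\beta$ smooth within its homotopy class, so that $E(\beta)$ is a
simply connected closed smooth manifold of dimension $t+3$.
The identity of $S^3$ is the clutching map of the Hopf bundle $S^7\to S^4$, and hence
$E(1_{S^3})=S^7/U(1)=\complex P^3$.
Applying $C\beta\times1$ on both halves gives a bundle map
\begin{equation}\label{eq:f}
f:E(\beta)\longrightarrow\complex P^3
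\end{equation}
over $\Sigma\beta$.
Thus $E(\beta)$ is the manifold so denoted in \cite[\S8]{Iwase02}.

\begin{Thm}\label{thm:upper}
Let $\beta:S^t\to S^3$ be a co-H-map.
Let $k\geq0$, $n_1,\dots,n_k\geq1$ and $d=2+n_1+\dots+n_k$.
If $\Sigma^d\beta=0$, then
\[
\cat\bigl(E(\beta)\times S^{n_1}\times\dots\times S^{n_k}\bigr)\leq k+2 .
\]
\end{Thm}
\begin{Rem}
For $k\leq1$ the statement is contained in the results of \cite{Iwase03}.
Other upper bounds for total spaces of bundles, obtained from cone decompositions of
the fibre, are due to Iwase, Mimura and Nishimoto \cite{IMN} and to Iwase and Kono
\cite{IK}.
\end{Rem}

For the proof we need a second model of $E(\beta)$.
Let $K=S^3\cup_\beta e^{t+1}$, with characteristic map $\chi:D^{t+1}\to K$, and put
\[
T=(D^4\times S^2)\cup(K\times S^2),
\]
where $(g,y)$ in the first part is identified with $(g,gy)$ in the second, for
$g\in S^3$.
Since $C\beta$ and $\chi$ both restrict to $\beta$ on $S^t$, there is a well-defined map
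\[
s:E(\beta)\to T,\qquad s\vert_{D_-\times S^2}=C\beta\times1,\qquad
s\vert_{D_+\times S^2}=\chi\times1 .
\]

\begin{Prop}\label{prop:model}
The map $s$ is a homotopy equivalence.
\end{Prop}
\begin{Proof}
The space $T$ is an $S^2$-bundle over $W=D^4\cup_{S^3}K$: it is trivial over
$\Int D^4$ and, by radial extension of the clutching map, over the complement of the
centre of $D^4$.
The map $s$ is a homeomorphism on each fibre and covers
$w=C\beta\cup\chi:D_-\cup D_+\to W$.
Collapsing the contractible subcomplexes $D_-$ and $D^4$ turns $w$ into the
homeomorphism $D_+/S^t\to K/S^3$.
So $w$ is a homotopy equivalence, and by the five lemma and Whitehead's theorem so is
$s$.
\end{Proof}

\begin{Proof}[Proof of Theorem \ref{thm:upper}]
For $0\leq i\leq k$, put $T_i=T\times S^{n_1}\times\dots\times S^{n_i}$, and let $Z_i$
be the complement in $T_i$ of the open cell
$\Int D^4\times e^2\times e^{n_1}\times\dots\times e^{n_i}$.
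Thus $T_i$ is $Z_i$ with one cell attached, and
\[
Z_0=(K\times S^2)\cup(D^4\times\{*\}),\qquad
Z_i=(Z_{i-1}\times S^{n_i})\cup(T_{i-1}\times\{*\}).
\]
So $Z_0$ is $K\times S^2$ with one cell attached, and $Z_i$ is
$Z_{i-1}\times S^{n_i}$ with one cell attached.
Lemmas \ref{lem:coH} and \ref{lem:cell} give $\cat Z_k\leq k+2$.

Now put $X=E(\beta)\times S^{n_1}\times\dots\times S^{n_k}$, and consider the
equivalence $s\times1:X\to T_k$.
It carries the complement of the open cell
$\Int D_-\times e^2\times e^{n_1}\times\dots\times e^{n_k}$ into $Z_k$.
On that cell it is given, in terms of the product characteristic maps, by
\[
C\beta\times1:D^{t+1}\times D^d\longrightarrow D^4\times D^d .
\]
The restriction of this map to the boundary spheres is the join
$\beta*1_{S^{d-1}}$, which represents $\pm\Sigma^d\beta=0$.
Hence the restriction extends to a map
$D^{t+1}\times D^d\to\partial(D^4\times D^d)$.
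By convexity, $C\beta\times1$ is homotopic to this extension relative to the boundary.
Thus the equivalence $s\times1$ is homotopic to a map into $Z_k$.
It follows that $X$ is a homotopy retract of $Z_k$, and $\cat X\leq k+2$.
\end{Proof}

\section{Line bundles and lower bounds}\label{sect:lower}

In this section $\beta:S^t\to S^3$ need not be a co-H-map.
We use a familiar case of the inequality between genus and category (see Schwarz
\cite{Schwarz}):
\begin{quote}
$(*)$ If a complex $X$ has $\cat X\leq m$, then a sum of $m+1$ complex line bundles
over $X$ has a nowhere zero section.
\end{quote}
Indeed, the $i$-th bundle has a unit section over the $i$-th open set, and one
multiplies these sections by a subordinate partition of unity.

\begin{Thm}\label{thm:lower}
The manifold $E=E(\beta)$ satisfies $2\leq\cat E\leq3$, and the following hold.
\begin{description}
\item{(1)} If $\beta\neq0$, then $\cat(E-\{P\})=2$ for every point $P\in E$.
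\item{(2)} If $2\Sigma^2\beta\neq0$, then $\cat E=3$.
\end{description}
\end{Thm}

Let $L$ be the hyperplane bundle over $\complex P^3$, let $x=c_1(L)$, and give
\[
\xi=L\oplus L\oplus L^{-2}
\]
a Hermitian metric.
The summands are chosen so that $c_1(\xi)=0$, while $c_3(\xi)=-2x^3$.
Theorem \ref{thm:lower} needs the next lemma only for $J=S^5$ and $j$ the identity.

\begin{Lem}\label{lem:section}
Let $J$ be a $2$-connected $U(3)$-space and $j:S^5\to J$ an equivariant map.
If the bundle over $E(\beta)$ with fibre $J$ associated with $f^*\xi$ has a section,
then $j_*(2\Sigma^2\beta)=0$ in $\pi_{t+2}(J)$.
\end{Lem}
\begin{Proof}
Since $c_1(\xi)=0$, the bundle $\xi$ is trivial over each half
$D^4\times S^2\simeq S^2$ of $\complex P^3$.
Let $\tau:S^3\times S^2\to U(3)$ be the transition function from the positive to the
negative trivialisation, regarded as a function on the boundary of the negative half.
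Fix $v\in S^5$ and put
\[
h:S^3\times S^2\to S^5,\qquad h(g,y)=\tau(g,y)v .
\]
The constant $v$ on the positive half and any extension $D^4\times S^2\to\complex^3$
of $h$ on the negative half form a section of $\xi$.
Counting its zeros shows that $\deg h$ is, up to sign, the Euler number of $\xi$.
So $\deg h=\pm2$.
By Hopf's degree theorem, $h$ is homotopic to $(g,y)\mapsto g\wedge\delta(y)$, where
$\delta:S^2\to S^2$ is a based map of degree $\pm2$.

A section as in the statement is a pair of maps $\sigma_\pm:D_\pm\times S^2\to J$ with
\[
\sigma_-(b,y)=\tau(\beta(b),y)\,\sigma_+(b,\beta(b)y)\qquad\text{for } b\in S^t .
\]
Both maps are null-homotopic, because $J$ is $2$-connected.
Deforming $\sigma_+$ to the constant $j(v)$ in this formula, we find that
\[
*\ \simeq\ \sigma_-\vert_{S^t\times S^2}\ \simeq\ j\circ h\circ(\beta\times1)\ \simeq\
j\circ(\beta\wedge\delta)\circ q,
\]
where $q:S^t\times S^2\to S^t\wedge S^2$ is the quotient map.
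The attaching map of the top cell of $S^t\times S^2$ has trivial suspension, so by the
Puppe sequence $q^*:\pi_{t+2}(J)\to[S^t\times S^2,J]$ has trivial kernel.
Hence $j\circ(\beta\wedge\delta)$ is null-homotopic.
Finally, $\beta\wedge\delta=(\beta\wedge1)\circ(1\wedge\delta)$ represents
$\pm2\Sigma^2\beta$.
\end{Proof}

\begin{Proof}[Proof of Theorem \ref{thm:lower}]
The complement of the open cell $\Int D_-\times e^2$ in $E$ is
$(D_+\times S^2)\cup(D_-\times\{*\})$.
It is homotopy equivalent to $Q=S^2\cup_{\eta\circ\beta}e^{t+1}$, where
$\eta:S^3\to S^2$, $\eta(g)=g\cdot*$, is the Hopf map.
Hence $\cat Q\leq2$ and $\cat E\leq3$.
The class $f^*x$ restricts to a generator of $H^2(S^2)$, so Poincar\'e duality gives a
non-zero cup product of two classes of positive degree, and $\cat E\geq2$.

To show (1), we may take $P$ in the above open cell, by homogeneity.
Then $E-\{P\}\simeq Q$.
If $\cat Q\leq1$, then by $(*)$ the line bundle $f^*L$ has two sections over $Q$
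without a common zero.
They define a map $Q\to\complex P^1$ which pulls the hyperplane bundle back to $f^*L$,
and which is therefore a homotopy equivalence on $S^2\subset Q$.
This forces $\eta\circ\beta=0$.
Since $\eta_*$ is injective on $\pi_t$, we get $\beta=0$.

To show (2), suppose that $\cat E\leq2$.
By $(*)$, the unit sphere bundle of $f^*\xi$ has a section.
Then $2\Sigma^2\beta=0$ by Lemma \ref{lem:section}.
\end{Proof}

The following supplement is not required for Iwase's results, but it decides the case
of a circle.

\begin{Prop}\label{prop:circle}
If $2\Sigma^3\beta\neq0$, then $\cat(E(\beta)\times S^1)=4$.
\end{Prop}
\begin{Proof}
Write $E=E(\beta)$ and $S^1=\real/\integer$.
We know that $\cat(E\times S^1)\leq4$.
Suppose that $E\times S^1$ is covered by open sets $U_0,\dots,U_3$ contractible in it.
Using $U_1,U_2,U_3$ as in the proof of $(*)$, we get a section of the pull-back of
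$\xi$ whose zero set is a compact subset of $U_0$.
Let $\sigma$ be the induced section over $E\times\real$.
The covering $E\times\real\to E\times S^1$ is trivial over $U_0$, so the zero set of
$\sigma$ is the disjoint union of the translates $B_i=B_0+i$, $i\in\integer$, of a
compact set $B_0$.
Choose $R>0$ with $B_0\subset E\times(-R,R)$.
The sets
\[
E\times(-\infty,-R]\ \cup\ \bigcup_{i<0}B_i\qquad\text{and}\qquad
E\times[R,\infty)\ \cup\ \bigcup_{i\geq0}B_i
\]
are closed and disjoint, so there is a continuous function $u:E\times\real\to\real$
equal to $-1$ on the first and to $1$ on the second.
For each $z\in E$,
\[
\lambda\longmapsto\bigl((R^2-\lambda^2)\,\sigma(z,\lambda),\ u(z,\lambda)\bigr),
\qquad -R\leq\lambda\leq R,
\]
is a path of non-zero vectors in $(f^*\xi)_z\oplus\real$ from $(0,-1)$ to $(0,1)$.
After normalisation, these paths form a section as in Lemma \ref{lem:section}, with
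$J\simeq\Omega S^6$ the space of paths from the south pole to the north pole of
$S^6\subset\complex^3\oplus\real$.
Let $j:S^5\to J$ send a point of the equator to its meridian.
Then $j$ is equivariant and $j_*$ is the suspension homomorphism.
Hence $2\Sigma^3\beta=0$, a contradiction.
\end{Proof}

\section{Iwase's manifolds}\label{sect:examples}

Let $p$ be an odd prime.
For $i=1,2$, let $\alpha_i(3)\in\pi_{2i(p-1)+2}(S^3)$ be Toda's element of order $p$,
and put $\alpha_i(n)=\Sigma^{n-3}\alpha_i(3)$.
We quote the following from \cite[Chapter XIII]{Toda}; see Theorem 13.4,
Proposition 13.6, Lemma 13.8 and Theorem 13.9 there.

\begin{Fact}[Toda]\label{fact:toda}\quad
\begin{description}
\item{(1)} For $p=3$, the element
$\beta=\alpha_1(3)\circ\alpha_2(6)\in\pi_{13}(S^3)$ satisfies $\Sigma^2\beta\neq0$
and $\Sigma^4\beta=0$.
\item{(2)} For every odd prime $p$, the element
$\beta=\alpha_1(3)\circ\alpha_1(2p)\in\pi_{4p-3}(S^3)$ satisfies $\beta\neq0$ and
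$\Sigma^2\beta=0$.
\end{description}
\end{Fact}

In (1) we also have $\Sigma^3\beta\neq0$, because suspension from an odd sphere is
injective on odd torsion (Serre \cite{Serre}); see also \cite[\S2.5]{Dranishnikov}.
The next lemma is well known (see \cite{BH}).

\begin{Lem}\label{lem:alpha}
The elements $\beta$ in Fact \ref{fact:toda} are co-H-maps of order $p$.
\end{Lem}
\begin{Proof}
As $\alpha_i(2p)$ is a suspension of order $p$, it is enough to see that
$\alpha=\alpha_1(3)$ is a co-H-map.
The difference $\nu\circ\alpha-(\alpha\vee\alpha)\circ\nu$ is killed by $p$ and lies
in the kernel of $\pi_{2p}(S^3\vee S^3)\to\pi_{2p}(S^3\times S^3)$.
By Hilton's theorem \cite{Hilton}, this kernel is a sum of groups $\pi_{2p}(S^\ell)$
with $\ell\geq5$ odd.
These have no $p$-torsion, since for odd $\ell$ the group $\pi_r(S^\ell)$ has none when
$r<\ell+2p-3$ (Serre \cite{Serre}).
\end{Proof}

We can now prove the main theorem.
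Its last assertion sharpens the estimate $3\leq\cat(M\times S^1)\leq4$ of
\cite{Iwase02}; the rest is Iwase's statement.

\begin{Thm}\label{thm:main}
Let $M=E(\alpha_1(3)\circ\alpha_2(6))$, with $p=3$.
Then $M$ is a simply connected closed smooth $16$-manifold, and
$\cat M=\cat(M\times S^n)=3$ for every $n\geq2$.
Moreover $\cat(M\times S^1)=4$.
\end{Thm}
\begin{Cor}\label{cor:main}
The connected orientable closed smooth manifold $N=M\times S^1$ satisfies
$\cat N=\cat(N\times S^n)$ for every $n\geq1$.
\end{Cor}
\begin{Rem}
Without Proposition \ref{prop:circle}, the argument shows that one of $M$ and
$M\times S^1$ has the property in Corollary \ref{cor:main}, according as
$\cat(M\times S^1)$ is $3$ or $4$.
This is the conclusion reached in \cite{Iwase02}.
\end{Rem}

\begin{Proof}[Proof of Theorem \ref{thm:main}]
Let $\beta$ be as in Fact \ref{fact:toda} (1); it is a co-H-map of order $3$ by
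Lemma \ref{lem:alpha}.
Then $2\Sigma^2\beta\neq0$, so $\cat M=3$ by Theorem \ref{thm:lower} (2).
For $n\geq2$ we have $\Sigma^{n+2}\beta=0$, so Theorem \ref{thm:upper} with $k=1$ gives
$\cat(M\times S^n)\leq3$.
Equality holds because $M$ is a retract of $M\times S^n$.
Finally $2\Sigma^3\beta\neq0$, and Proposition \ref{prop:circle} gives
$\cat(M\times S^1)=4$.
\end{Proof}

\begin{Proof}[Proof of Corollary \ref{cor:main}]
For $n\geq1$ we have $\Sigma^{n+3}\beta=0$.
Theorem \ref{thm:upper} with $k=2$ gives $4=\cat N\leq\cat(N\times S^n)\leq4$.
\end{Proof}

For the theorem on punctured manifolds we use the examples of \cite{Iwase03}, which
include the prime $3$ as well.

\begin{Thm}[Iwase]\label{thm:punctured}
For each odd prime $p$, the simply connected closed smooth $4p$-manifold
$N_p=E(\alpha_1(3)\circ\alpha_1(2p))$ satisfies $\cat N_p=\cat(N_p-\{P\})=2$ for every
point $P\in N_p$.
\end{Thm}
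\begin{Proof}
By Fact \ref{fact:toda} (2) and Lemma \ref{lem:alpha}, the clutching map is a non-zero
co-H-map with trivial double suspension.
Theorem \ref{thm:upper} with $k=0$ gives $\cat N_p\leq2$.
Theorem \ref{thm:lower} gives $\cat N_p\geq2$ and $\cat(N_p-\{P\})=2$.
\end{Proof}

\end{document}
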